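# Exact Validity of Omnibus Balance Tests in Simple, Stratified and Clustered Experiments

Claude

*Autonomous unpublished manuscript*

*Abstract.* The omnibus balance test of Hansen and Bowers refers a Mahalanobis distance between treatment and control groups to a $\chi^2$ table. In their simulations it was conservative, even with many covariates and few units. Is this a theorem? Can it hold for all covariates and all sample sizes, with no remainder term? For which designs? How accurate can a closed-form $p$-value be?

Fix a level below one half. We show that once the degrees of freedom $k$ pass a threshold that depends on neither the sample size nor the covariates, the test holds its level exactly, provided that the treated fractions lie in a closed subinterval of $(0.211\ldots,0.788\ldots)$ and no block assigns two of four units to treatment. Neither proviso can be dropped. An explicit recalibration is exactly valid for all designs with treated fractions bounded away from 0 and 1. Both results rest on a bound, optimal in order and free of conditions on covariates of rank at least nine, for the two-moment approximation to the randomization distribution. With $n$ units of comparable leverage and $k/n$ small, the error is $O(\sqrt k/n)$.

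*Key words and phrases:* Berry–Esseen bound, cluster, finite-sample validity, leverage, Mahalanobis distance, randomization inference, stratification.

## 1. INTRODUCTION

A balance test that rejects casts doubt on the conduct of an experiment, so its error rate matters. Yet such tests are used where large-sample theory is least to be trusted: on long lists of covariates that include rare categories, interactions, and totals over clusters of very unequal size. Several regression-based tests reject far too often in these conditions (Hansen and Bowers, 2008; Kerwin, Rostom and Sterck, 2024).

Hansen and Bowers proposed instead to refer a combined baseline difference, $d^2$, to the $\chi^2$ distribution. They argued that lengthening the list of covariates would not make this test reject spuriously. Their evidence was a limit theorem for a fixed list, together with simulation. Can the claim be proved? Must the covariates be well behaved, or the sample large relative to their number? Does the answer depend on the design?

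We find that, with enough covariates, the guarantee depends on the design alone. For a class of designs that we identify, and all $k\ge k_0$,

$$
\mathbf P(d^2\ge \chi^2_{k,1-\alpha})\le\alpha
$$

for every sample size, every configuration of cluster sizes and every set of covariates with $k$ degrees of freedom.

### 1.1 Example: Two Studies in Which the Test Was Conservative

Hansen and Bowers simulated assignments of 14 of 21 clinics to treatment. At nominal level 0.05 the $d^2$ test had size 0.018, against 0.16 for a test based on logistic regression. With 100 households and 38 degrees of freedom, the sizes were about 0.01 and 0.37. The $\chi^2$ approximation was poor in both cases. What needs explaining is the direction of its error.

### 1.2 Example: Matched Sets with Many Controls

The error can also go the other way. Take $k$ sets of ten units, treat one unit at random in each, and let the $j$th covariate indicate the first unit of the $j$th set. Then $d^2$ is a sum of $k$ independent terms with mean 1 and variance $64/9$. As $k$ grows, the size of the nominal 0.05 test tends to 0.19. [Simulations by Vollmer (2017) also found the test to behave unexpectedly with mostly binary covariates.]

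### 1.3 Structure of the Paper

Section 2 reviews what existing theory can say. Section 3 gives the variance of $d^2$ and an approximation to its distribution. Section 4 deduces exact validity, and Section 5 shows that the conditions and the rate are sharp. Section 6 gives applications and Section 7 concludes. The Appendix proves the approximation theorem.

## 2. TWO APPROACHES THAT STOP SHORT OF VALIDITY

### 2.1 Extremal Inequalities

In a paired experiment, $d^2$ is a quadratic form in independent random signs. Building on Eaton and Efron (1970), Pinelis (1994) proved for such forms that
$$\mathbf P(d^2\ge t)\le(2e^3/9)\,\mathbf P(\chi^2_k\ge t).$$
This needs no conditions on covariates. But it bounds the size of the nominal 0.05 test only by 0.22, and it is confined to pairs. The factor cannot be removed for all $k$: with one covariate and four equal pair differences, $\mathbf P(d^2\ge3.84)=1/8$.

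### 2.2 Bounds on the Error of the $\chi^2$ Approximation

Wang and Li (2022) bound the error under complete randomization in terms of a quantity that is at best of order $k^{7/4}/\sqrt n$. Tian, Yang and Ding (2025) give Berry–Esseen bounds for stratified linear statistics.

More is known for sums of independent vectors. With $k$ fixed the error is $O(1/n)$, as shown by Bentkus and Götze (1997) for $k\ge9$ and by Götze and Zaitsev (2014) for $k\ge5$. For growing $k$, Fang and Koike (2024) obtained $n^{-1/8}+(k/n)^{1/6}$. Naumov, Samsonov, Spokoiny and Ulyanov (2026) recently reached the sharp order $k/n$, for $k\ge6$ and summands of comparable covariance and bounded kurtosis.

Even a sharp bound of this kind leaves the sign of the error open. To find the sign, one must extract the term of order $k/n$ and show that the remainder is smaller, uniformly in $n$ and in the covariates. Since covariates may be discrete, no smoothness condition is available for this purpose.

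## 3. THE RANDOMIZATION DISTRIBUTION OF $d^2$

### 3.1 Clusters, Blocks and Leverages

Let $i=1,\ldots,n$ index assignment units, which may be clusters. Independently in each block $b$, a simple random sample of $n_{tb}$ of the $n_b$ units is treated, and $Z_i$ indicates treatment. We assume throughout that
$$p_*\le p_b:=n_{tb}/n_b\le1-p_*$$
for some $p_*>0$. The number and sizes of the blocks are arbitrary. The letters $c$ and $C$ denote positive constants that depend only on $p_*$, unless otherwise stated.

For $i$ in block $b$, put $\xi_i=(Z_i-p_b)/s_b$, where $s_b^2=n_bp_b(1-p_b)/(n_b-1)$. Then $|\xi_i|\le C$. Call a vector a *contrast* if it sums to zero in every block. The covariance matrix of $\xi$ is the projection onto the contrasts.

Hansen and Bowers's adjusted difference on a covariate $\mathbf x$ is a weighted sum over blocks of $\sum_{i\in b}(Z_i-p_b)x_i$, with $x_i$ a cluster total. Whatever the weights, it equals $\tilde{\mathbf x}^t\xi$ for a contrast $\tilde{\mathbf x}$. Their $d^2$ is the quadratic form of these differences in a generalized inverse of their covariance matrix. Hence

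$$
d^2=\xi^tH\xi=|S|^2,\qquad S=\sum_i\xi_iv_i .
$$

Here $H$ is the projection onto the span of the $\tilde{\mathbf x}$'s, $k$ is its rank, and the vectors $v_i\in\mathbb R^k$ satisfy $H_{ij}=v_i^tv_j$, $\sum_iv_iv_i^t=I$ and $\sum_{i\in b}v_i=0$. In particular $\mathbf Ed^2=k$. Write

$$
h_i=H_{ii},\qquad \eta=\sum_ih_i^2,\qquad \rho=\eta/k,\qquad \sigma^2=\operatorname{Var}(d^2).
$$

The $h_i$ are leverages, and $\rho$ is a weighted average of them, with $k/n\le\rho\le\max_ih_i\le1$.

### 3.2 The Variance

For a single block, the calculation that follows goes back to Box and Watson (1962); see also Mardia (1971). Let
$$\kappa_b=\frac1{p_b(1-p_b)}-6$$
be the excess kurtosis of a treatment indicator. It is negative exactly when $|p_b-\frac12|<1/\sqrt{12}$, that is, when $0.211\ldots<p_b<0.788\ldots$.

For a contrast $x$ supported on block $b$, the fourth cumulant of $x^t\xi$ is a symmetric quartic in $x$. It therefore has the form

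$$
\lambda_b\sum x_i^4+3\mu_b\Big(\sum x_i^2\Big)^2. \tag{1}
$$

If $n_b\le3$, then $\sum x_i^4=\frac12(\sum x_i^2)^2$, and we take $\lambda_b=0$ and $\mu_b=\kappa_b/3$. Otherwise put $N_b=n_{tb}(n_b-n_{tb})$ and $q_b=(n_b^2-3n_b+3)/\{n_b(n_b-1)\}$. The choices $x^t\xi=\xi_i-\xi_j$ and $x^t\xi=\xi_i$ give
$$\lambda_b+6\mu_b=n_b(n_b-1)/N_b-6,\qquad q_b\lambda_b+3\mu_b=\kappa_b,$$
so that

$$
\lambda_b=\frac{n_b(n_b-1)\{n_b(n_b+1)-6N_b\}}{(n_b-2)(n_b-3)N_b},\qquad
\mu_b=\frac{(4n_b-6)N_b-n_b(n_b-1)^2}{(n_b-2)(n_b-3)N_b}.
$$

In all cases $|\lambda_b|\le C$ and $|\mu_b|\le C/n_b$.

Let $A$ be a symmetric matrix whose columns are contrasts, with diagonal blocks $A_b$. Joint cumulants across blocks vanish, so polarizing (1) gives

$$
\operatorname{Var}(\xi^tA\xi)=2\operatorname{tr}A^2+\sum_b\Big[\lambda_b\sum_{i\in b}A_{ii}^2+\mu_b\{(\operatorname{tr}A_b)^2+2\operatorname{tr}A_b^2\}\Big]\le C\operatorname{tr}A^2. \tag{2}
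$$

Write $\Delta_b$ for the bracketed term when $A=H$, and let $\eta_b=\sum_{i\in b}h_i^2$. Call a block *2:2* if $n_b=4$ and $n_{tb}=2$.

PROPOSITION 3.1. *One has $\sigma^2=2k+\sum_b\Delta_b$, with $|\Delta_b|\le C\eta_b$. Moreover:*

(a) *if $\kappa_b<0$ and block $b$ is not 2:2, then $\Delta_b\le-\min(1,|\kappa_b|)\,\eta_b$;*

(b) *if $\kappa_b>0$, then $\Delta_b\le\kappa_b\operatorname{tr}H_b^2$.*

PROOF. The first claim follows from (2) and $\operatorname{tr}H_b^2\le(\operatorname{tr}H_b)^2\le n_b\eta_b$.

Suppose $n_b\ge4$. Let $P$ be the centering matrix of the block, and let $a_i=A_{ii}-\operatorname{tr}A_b/n_b$. In the trace inner product, $P$ and $P\operatorname{diag}(a)P$ are orthogonal, with squared norms $n_b-1$ and $(1-2/n_b)\sum a_i^2$. Their inner products with $A_b$ are $\operatorname{tr}A_b$ and $\sum a_i^2$. Bessel's inequality rearranges to

$$
\sum_{i\in b}A_{ii}^2\le\frac{(\operatorname{tr}A_b)^2}{n_b(n_b-1)}+\frac{n_b-2}{n_b}\operatorname{tr}A_b^2. \tag{3}
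$$

(a) By (3) with $A=xx^t$, a unit contrast has $1/n_b\le\sum x_i^4\le q_b$. The ratio of (1) to $\sum x_i^4$ is monotone in $\sum x_i^4$. It is therefore at most the larger of $\kappa_b/q_b\le\kappa_b$ and
$$
\lambda_b+3n_b\mu_b=\frac{2n_b}{n_b-3}\Big(3-\frac{n_b(n_b-1)}{N_b}\Big).
$$
As $N_b\le n_b^2/4$, the latter is at most $-2(n_b-4)/(n_b-3)\le-1$ when $n_b\ge5$. It is $-8$ when $n_b=4$ and $N_b=3$. Thus (1) is at most $-\min(1,|\kappa_b|)\sum x_i^4$, a bound that is immediate for $n_b\le3$. Now average over $x\sim N(0,H_b)$. The mean of (1) is $3\Delta_b$, and that of $\sum x_i^4$ is $3\eta_b$.

(b) Here $n_b\ge5$ and $\lambda_b>0$, so (3) may be substituted into $\Delta_b$. The coefficient of $(\operatorname{tr}H_b)^2$ becomes $(4N_b-n_b^2)/\{(n_b-2)N_b\}\le0$. Replacing $(\operatorname{tr}H_b)^2$ by the smaller $\operatorname{tr}H_b^2$ leaves $(q_b\lambda_b+3\mu_b)\operatorname{tr}H_b^2$. ∎

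### 3.3 Fitting Two Moments

Welch (1937) and Pitman (1938) approximated randomization distributions by matching moments. In that spirit, let $G_V$ be the gamma distribution function with mean $k$ and variance $V$. It is the law of $(V/2k)\chi^2_\nu$ with $\nu=2k^2/V$, and $G_{2k}$ is the law of $\chi_k^2$.

THEOREM 3.1. *For every design and all covariates with $k\ge9$ and $\sigma>0$,*

$$
\sup_t\big|\mathbf P(d^2\le t)-G_{\sigma^2}(t)\big|\le C\,\frac{\rho}{\sigma}.
$$

The proof is in the Appendix.

When $\rho$ is small, $\sigma^2$ is close to $2k$ and the bound is of order $\rho/\sqrt k$. With comparable leverages this is $\sqrt k/n$, smaller by a factor $\sqrt k$ than the sharp order for the $\chi^2$ approximation. The next section turns that factor into an exact inequality.

## 4. TESTS THAT HOLD THEIR LEVEL EXACTLY

We first record how $G_V$ depends on $V$. Let $\Phi$ be the standard Normal distribution function and $\bar\Phi=1-\Phi$.

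LEMMA 4.1. *Let $E_r(z)=G_{rk}(k+z\sqrt k)-\Phi(z/\sqrt r)$. As $k\to\infty$, both $E_r(z)$ and $\partial_rE_r(z)$ are $O(k^{-1/2})$, uniformly in $z$ and in $r$ ranging over a compact subset of $(0,\infty)$.*

PROOF. The characteristic function $\psi$ of the centered and scaled gamma law satisfies
$$
\log\psi(y)=-ry^2\int_0^1\frac{\theta\,d\theta}{1-\mathrm i\theta ry/\sqrt k},\qquad
\partial_r\log\psi(y)=-y^2\int_0^1\frac{\theta\,d\theta}{(1-\mathrm i\theta ry/\sqrt k)^2}.
$$
These differ from $-ry^2/2$ and $-y^2/2$ by $O(|y|^3/\sqrt k)$. For $k\ge8r$,
$$|\psi(y)|=(1+r^2y^2/k)^{-k/2r}\le(1+ry^2/8)^{-4}.$$
So $\psi(y)-e^{-ry^2/2}$ and its $r$-derivative are $O\{k^{-1/2}|y|^3(1+y^2)^{-3}\}$. Fourier inversion completes the proof. ∎

THEOREM 4.1. *Let $0<\varepsilon\le\frac12$ and $0<\alpha<\frac12$, and put $\bar\alpha=\min(\alpha,\frac12-\alpha)$. Suppose that*
$$\sigma^2+\varepsilon\eta\le V\le k/\varepsilon,$$
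*and let $t_-$ and $t_+$ be the $\alpha$ and $1-\alpha$ quantiles of $G_V$. There are constants $K,c>0$, depending only on $p_*$ and $\varepsilon$, such that for $k\ge K\bar\alpha^{-4}$,*

$$
\mathbf P(d^2\ge t_+)\le\alpha-c\bar\alpha\rho\qquad\text{and}\qquad \mathbf P(d^2\le t_-)\le\alpha-c\bar\alpha\rho .
$$

PROOF. Constants may here depend on $\varepsilon$. Put $\theta=1-\sigma^2/V$ and $x=(t_+-k)/\sqrt V$. The hypothesis gives $\theta\ge\varepsilon^2\rho$. Since $\sigma^2\ge2k-C\eta$, it also gives $V\ge ck$.

By Lemma 4.1, $\bar\Phi(x)=\alpha+O(k^{-1/2})$. For large $K$, then, both $\bar\Phi(x)$ and $\frac12-\bar\Phi(x)$ are at least $\bar\alpha/2$. Also $\alpha x^2\ge c\bar\alpha^2$, because $x\ge\bar\alpha/2$ always and $x\ge c$ when $\alpha<\frac14$.

For $\theta<1$ we have

$$
\bar\Phi(x)-\bar\Phi\big(x/\sqrt{1-\theta}\big)\ge\bar\Phi(x)-\bar\Phi(x+x\theta/2)\ge c\theta\bar\alpha. \tag{4}
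$$

For $x\le1$, the last step holds because the Normal density is bounded below on $[0,2]$. For $x>1$, it follows from $\bar\Phi(x+y)\le e^{-xy}\bar\Phi(x)$ for $y\ge0$.

Suppose $\theta\le\frac12$. Then $\sigma^2\ge ck$. Apply Theorem 3.1, then integrate the bound on $\partial_rE_r$ from $\sigma^2/k$ to $V/k$ and use (4). This gives
$$
\mathbf P(d^2\ge t_+)\le1-G_{\sigma^2}(t_+)+\frac{C\rho}{\sqrt k}\le\alpha-c\theta\bar\alpha+\frac{C\theta}{\sqrt k},
$$
which suffices when $K$ is large.

Suppose $\theta>\frac12$. If $\sigma^2\le\alpha x^2V/2$, Chebyshev's inequality bounds the probability by $\alpha/2$. Otherwise $\sigma\ge c\bar\alpha\sqrt k$. The Normal approximation of Lemma A.1, in the Appendix, and (4) then give
$$
\mathbf P(d^2\ge t_+)\le\bar\Phi\big(x/\sqrt{1-\theta}\big)+\frac C\sigma\le\alpha-c\bar\alpha+\frac{C}{\bar\alpha\sqrt k}.
$$
This suffices because $\bar\alpha^2\sqrt k\ge\sqrt K$.

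The lower tail is treated identically, with $x=(k-t_-)/\sqrt V$. ∎

By Proposition 3.1(a), the choice $V=2k$ is allowed for the following designs.

COROLLARY 4.1. *Suppose that $\kappa_b\le-\varepsilon$ in every block and that no block is 2:2. If $k\ge K\bar\alpha^{-4}$, where $K$ depends only on $\varepsilon$, then for every sample size and all covariates*

$$
\mathbf P(d^2\ge\chi^2_{k,1-\alpha})<\alpha\qquad\text{and}\qquad\mathbf P(d^2\le\chi^2_{k,\alpha})<\alpha .
$$

For other designs one can supply the needed margin of variance directly.

COROLLARY 4.2. *For any design, consider the test that rejects when $1-G_{\sigma^2+\eta}(d^2)\le\alpha$. If $k\ge K\bar\alpha^{-4}$, where $K$ depends only on $p_*$, then its size lies between $\alpha-C\rho$ and $\alpha$.*

The upper bound is Theorem 4.1, since $\sigma^2+\eta\le Ck$. The lower bound is trivial unless $\rho$ is small. In that case $\sigma^2\ge k$, and it follows from Theorem 3.1 and Lemma 4.1.

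## 5. SHARPNESS OF THE CONDITIONS AND OF THE RATE

### 5.1 Unequal Allocation

PROPOSITION 5.1. *Let all blocks have the same size and the same treated fraction $p$, with excess kurtosis $\kappa>0$, and let $0<\alpha<\frac12$. As $k\to\infty$, the supremum of $\mathbf P(d^2\ge\chi^2_{k,1-\alpha})$ over numbers of blocks and covariates tends to*

$$
\bar\Phi\Big(\frac{\Phi^{-1}(1-\alpha)}{\sqrt{1+\kappa/2}}\Big)>\alpha. \tag{5}
$$

PROOF. The critical value is $k+\{\Phi^{-1}(1-\alpha)+o(1)\}\sqrt{2k}$. By Proposition 3.1(b), $\sigma^2\le(2+\kappa)k$. Pass to a subsequence along which $\sigma^2/k$ converges. If the limit is zero, the size tends to zero by Chebyshev's inequality. Otherwise Theorem 3.1 and Lemma 4.1 bound its limit by (5).

To attain (5), take $k$ blocks and let the $j$th covariate indicate one unit of block $j$. Then $d^2$ is a sum of $k$ independent copies of $(Z_1-p)^2/\{p(1-p)\}$, which has variance $2+\kappa$. The central limit theorem applies. ∎

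### 5.2 Permuted Blocks of Four

A 2:2 block has $\kappa_b=-2$, so its exclusion may look like an artifact of the proof. To see that it is not, take $km$ such blocks. Let each of $k$ covariates equal $(1,1,-1,-1)$ on its own $m$ blocks and zero elsewhere.

Each coordinate of $S$ is then $m^{-1/2}$ times a sum of $m$ independent variables taking the values $-\sqrt3,0,\sqrt3$ with probabilities $\frac16,\frac23,\frac16$. These variables share five moments with the standard Normal. Thus $\sigma^2=2k$. Also $\rho=1/(4m)=k/n$, and $d^2$ lies in the lattice $(3/m)\mathbb Z$.

PROPOSITION 5.2. *In this example:*

(a) *for all $k$ and $m$, no continuous distribution function is within $c\rho/\sigma$ of that of $d^2$, uniformly in $t$;*

(b) *for every $k$ and every open interval of levels, if $m$ is large enough then the $\chi^2$ test exceeds some nominal level in that interval.*

PROOF. (a) By Chebyshev's inequality, three quarters of the mass of $d^2$ lies on at most $4\sigma m/3+1$ lattice points. Some atom therefore has mass at least $c/(m\sigma)$.

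(b) Fix $k$. Let $\psi\ge0$ be smooth, nonzero and compactly supported in the corresponding interval of critical values. Put $D_m(t)=\mathbf P(d^2>t)-\mathbf P(\chi_k^2>t)$.

The function $x\mapsto\int_0^{|x|^2}\psi$ has bounded derivatives. Replacing the $km$ summands by Normal ones, one at a time, changes its expectation by $O(m^{-3})$ at each step. Hence $\int\psi D_m=O(m^{-2})$.

Between lattice points, $D_m$ increases with slope equal to the $\chi_k^2$ density. So $\int\psi|D_m|$ is at least of order $1/m$. For large $m$, then, $D_m$ is positive somewhere on the support of $\psi$. ∎

Part (a) shows that the rate in Theorem 3.1 is optimal. Moreover $\kappa_b$ is never zero, its roots in $p_b$ being irrational. Designs with a single type of block are therefore completely classified. The $\chi^2$ test is valid at all levels in a given nondegenerate compact subinterval of $(0,\frac12)$, for all covariates and all large $k$, if and only if $p(1-p)>1/6$ and the blocks are not 2:2.

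## 6. CONSEQUENCES FOR DESIGN AND ANALYSIS

### 6.1 Which Allocations Are Safe

Corollary 4.1 covers pairs, 1:2 and 1:3 matched sets, and balanced blocks of six or more, in any combination. It covers complete randomization in the ratios 1:1, 2:1 and 3:1. With more controls per treated unit, (5) gives limiting worst-case sizes at nominal level 0.05 of 0.060 for 1:4, 0.097 for 1:5 and 0.19 for 1:9.

Corollary 4.2 repairs these cases. By (2), it requires only the leverages and the traces of $H_b$ and $H_b^2$. These cost $O(nk^2)$ operations, as $d^2$ itself does.

### 6.2 Sparse Tables and Unusually Good Balance

With one block, and with indicators of $k+1$ nonempty categories as covariates, $d^2$ is $(n-1)/n$ times Pearson's statistic for a $2\times(k+1)$ table. Under the conditions of Corollary 4.1, this form of Pearson's test is exactly conservative given the margins, however small the expected cell counts.

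The lower-tail inequalities validate tests for balance that is too good to have arisen by chance. They also show that rerandomization with a $\chi^2$ threshold (Morgan and Rubin, 2012) accepts fewer assignments than intended. A threshold taken from $G_{\sigma^2}$ gives the intended acceptance rate to within $C\rho/\sigma$.

## 7. SUMMARY AND DISCUSSION

In moderately balanced designs, the variance of $d^2$ falls short of $2k$ by at least a fixed multiple of $\sum h_i^2$. This lowers tail probabilities by an amount of order $\rho$. When $\sigma^2$ is of order $k$, skewness, discreteness and every other departure from the gamma law together contribute only $O(\rho/\sqrt k)$. Both effects scale with the same $\rho$, so their comparison depends on neither the sample size nor the covariates.

The results have limits. We have not evaluated the constants, and those produced by the proof would be very large. The theorems therefore do not certify any particular study with a few dozen covariates. Some threshold on $k$ is necessary, by Section 2.1, but its true size is open. So is the behavior at levels much smaller than $k^{-1/4}$. In matched observational studies, the results concern the null hypothesis of uniform assignment within the given matched sets.

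## APPENDIX: PROOF OF THEOREM 3.1

Write $\|\cdot\|_q$ for $L^q$ norms, and $|\cdot|$ for Euclidean and Frobenius norms. For a pair $e=\{i,j\}$ of units in block $b$, let $z^e$ be $z$ with entries $i$ and $j$ exchanged. Put $c_e=1/(2n_b)$ and

$$
\nabla_eF(z)=F(z)-F(z^e),\qquad \Lambda=2\sum_ec_e\nabla_e,\qquad \mathcal E(F)=\sum_ec_e\mathbf E(\nabla_eF)^2=\mathbf E(F\Lambda F).
$$

We use three standard facts.

**F1.** $\operatorname{Var}F\le\mathcal E(F)$. This also holds for functions of independent uniform permutations of the blocks. It is the spectral gap of random transpositions (Diaconis and Shahshahani, 1981), tensorized.

**F2.** $\Lambda$ commutes with every $\nabla_e$. By direct calculation, it sends a product of distinct $z_i$'s, $j_b$ of them from block $b$, to $\sum_bj_b(n_b+1-j_b)/n_b$ times itself plus terms of lower degree. Hence $\Lambda$ preserves polynomials of degree at most 2, and these satisfy $\mathcal E(F)\le2\operatorname{Var}F$.

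**F3.** $\|F\|_{10}\le C\|F\|_2$ for polynomials of degree at most 2. Indeed, Lee and Yau (1998) prove $\operatorname{Ent}(F^2)\le C\mathcal E(F)$ for one block, with a constant of order $\log[1/\{p_b(1-p_b)\}]$. This tensorizes. By Gross's hypercontractivity theorem, $e^{-C\Lambda}$ is then a contraction from $L^2$ to $L^{10}$, and F2 gives the claim.

Call $Y$ a *perturbation of $S$ on $I$* if $I$ contains at most 16 units and
$$Y=S+\sum_{l\in I}\theta_l(\xi_I)v_l,\qquad|\theta_l|\le C.$$
For such $Y$, any vector $w$ and any symmetric matrix $B$, F3 and (2) give

$$
\|w^tY\|_{10}\le C|w|,\qquad\|Y^tBY\|_{10}\le C(|\operatorname{tr}B|+|B|). \tag{A.1}
$$

Let $\varphi(u)=\mathbf E\exp(\mathrm iud^2)$ and $a=\sigma^2/(2k)$, and put

$$
\omega(u)=\sqrt k\,\min\Big(|u|,\frac1{\rho|u|}\Big),\qquad\Psi(u)=\{1+\omega(u)\}^{-17/4}.
$$

Three lemmas are needed. The first handles large leverages, and the other two handle small ones.

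LEMMA A.1. *If $\sigma>0$, then $\sup_x|\mathbf P(d^2\le k+\sigma x)-\Phi(x)|\le C/\sigma$.*

LEMMA A.2. *There are $\rho_0,c_0\in(0,1)$, depending only on $p_*$, such that the following hold when $k\ge9$, $\rho\le\rho_0$ and $|u|\le T:=c_0/\rho$.*

(a) *Let $Y$ be a perturbation of $S$ on $I$, and let $F$ be a polynomial of degree at most 5 in $S$ whose coefficients are functions of $\xi_I$. Then*
$$|\mathbf EF\exp(\mathrm iu|Y|^2)|\le C\|F\|_2\Psi(u).$$

(b) *For every real $u'$, $|\varphi(u')\varphi(u'+u)|\le C\Psi(u)$.*

LEMMA A.3. *Under the conditions of Lemma A.2, for $0<u\le T$,*

$$
\Big|\varphi'(u)-\frac{\mathrm ik}{1-2\mathrm iau}\varphi(u)\Big|\le C\eta u^2(1+u)\Psi(u).
$$

Several devices in the proofs are borrowed. Symmetrization of a quadratic phase is due to Götze (1979). Multiplicative inequalities such as Lemma A.2(b), their integration over level sets, and the thinning of summands at high frequencies are due to Bentkus and Götze (1997). The differential equation follows the method of Tikhomirov (1980). It is derived from a cumulant expansion of the kind in Barbour (1986), by a coupling like that of Bolthausen (1984). Lemma A.1 parallels results of Götze and Tikhomirov (2002) for independent variables, and its proof uses the second-order Poincaré idea of Chatterjee (2009).

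### A.1 Proof of the Theorem from the Lemmas

Decrease $\rho_0$ so that $\rho_0\le c_0^2$, and so that $\rho\le\rho_0$ implies $0.9\le a\le1.1$.

Suppose first that $\rho>\rho_0$. The law $G_{\sigma^2}$ has shape parameter $k^2/\sigma^2$. By the classical Berry–Esseen theorem, it is within $C\sigma/k\le C/\sigma$ of the Normal law with the same mean and variance. Lemma A.1 then gives the theorem.

Now let $\rho\le\rho_0$, and put $U=\rho^{-1/2}\le T$. The characteristic function of $G_{\sigma^2}$ is $\gamma(u)=(1-2\mathrm iau)^{-k/2a}$, and its density is at most $\int|\gamma|\le C/\sqrt k$. By Esseen's smoothing inequality, the distance in the theorem is at most
$$
C\int_0^T|\varphi-\gamma|\,\frac{du}u+\frac{C}{T\sqrt k}.
$$
The last term is $C\rho/\sqrt k$, so it remains to bound the integral by the same quantity. The substitution $w=1+4a^2u^2$ shows that, for $x>0$,

$$
\int_x^\infty\Big|\frac{\gamma(u)}{\gamma(x)}\Big|\frac{du}u\le\frac{2a}k\Big(1+\frac1{4a^2x^2}\Big). \tag{A.2}
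$$

*Low frequencies.* Since $\gamma'=\mathrm ik\gamma/(1-2\mathrm iau)$, Lemma A.3 gives
$$
|\varphi(u)-\gamma(u)|\le C\eta\int_0^ux^2(1+x)\Psi(x)\Big|\frac{\gamma(u)}{\gamma(x)}\Big|\,dx.
$$
For $x\le U$ we have $\omega(x)=\sqrt k\,x$. By Fubini's theorem and (A.2),
$$
\int_0^U|\varphi-\gamma|\frac{du}u\le\frac{C\eta}k\int_0^\infty\frac{(1+x)^3\,dx}{(1+\sqrt k\,x)^{17/4}}\le\frac{C\rho}{\sqrt k}.
$$

*High frequencies.* By (A.2), $\int_U^\infty|\gamma|\,du/u\le C|\gamma(U)|/k\le C\rho/k$.

For $0<y<1$, let $L_y=\{u\in[U,T]:|\varphi(u)|\ge y\}$. By Lemma A.2(b), any $u,u'\in L_y\cup\{0\}$ satisfy $\omega(u-u')\le R:=Cy^{-8/17}$, where we may take $R\ge1$. Put $\ell=\sqrt k/(\rho R)$.

Taking $u'=0$ shows that $L_y\subset[\ell,T]$. Two points of $L_y$ are either within $R/\sqrt k$ of each other or at least $\ell$ apart. So $L_y$ meets each interval $[j\ell,(j+1)\ell)$ in measure at most $R/\sqrt k$. As $T/\ell\le R$,
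$$
\int_{L_y}\frac{du}u\le\sum_{1\le j\le R}\frac{R}{\sqrt k\,j\ell}\le\frac\rho kR^2(1+\log R).
$$
Since $R^2=Cy^{-16/17}$, this is integrable over $y\in(0,1)$. Hence $\int_U^T|\varphi|\,du/u\le C\rho/k$. ∎

### A.2 Proof of Lemma A.1

We use Theorem 4.1 of Zhang (2022), in the following form. Let $(X,X')$ be exchangeable, and let $W=W(X)$ have mean 0 and variance 1, with $W'=W(X')$. Let $D$ be an antisymmetric function of $(X,X')$ with $\mathbf E(D\mid X)=\lambda W$, $\lambda>0$. Then the Kolmogorov distance from $W$ to the standard Normal is at most
$$
\mathbf E\Big|1-\frac1{2\lambda}\mathbf E\{D(W-W')\mid X\}\Big|+\frac1\lambda\mathbf E\big|\mathbf E\{|D|(W-W')\mid X\}\big|.
$$

Put $Q=d^2-k$, $b_e=\nabla_eQ$ and $a_e=\nabla_e\Lambda^{-1}Q$. Choose $e$ with probability proportional to $c_e$, and take $X=Z$, $X'=Z^e$, $W=Q/\sigma$ and $D=a_e/\sigma$. Define
$$
T_1=\sum_ec_ea_eb_e,\qquad T_2=\sum_ec_e|a_e|b_e.
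$$
These have means $\sigma^2$ and 0, so the bound is at most $\{\operatorname{sd}(T_1)+2\operatorname{sd}(T_2)\}/\sigma^2$. It suffices to show that both variances are at most $C\sigma^2$.

By F1 and F2, $\sum c_e(\|a_e\|_2^2+\|b_e\|_2^2)\le3\sigma^2$. For $e=\{i,j\}$, let $\delta_e=(\xi_i-\xi_j)(v_i-v_j)$. Then $b_e=2\delta_e^tS-|\delta_e|^2$, so $\|b_e\|_2\le C$. By F3,

$$
\sum_ec_e\mathbf E(a_eb_e)^2\le C\sum_ec_e\|a_e\|_2^2\|b_e\|_2^2\le C\sigma^2. \tag{A.3}
$$

Note also that the pairs $f$ overlapping a given $e$, including $e$ itself, have total weight $\sum c_f\le1$.

*The variance of $T_2$.* Let $U_e=|a_e|b_e$, so that $\mathbf ET_2^2=\sum_{e,f}c_ec_f\mathbf EU_eU_f$. Overlapping pairs contribute at most $C\sigma^2$, by (A.3).

For disjoint pairs, $\nabla_e/2$ and $\nabla_f/2$ are commuting orthogonal projections that fix $U_e$ and $U_f$, respectively. So $\mathbf EU_eU_f=\frac14\mathbf E(\nabla_fU_e\,\nabla_eU_f)$, and these pairs contribute at most $\frac14\sum c_e\mathcal E(U_e)$. Now
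$$|\nabla_fU_e|\le|\nabla_fa_e||b_e|+|a_e(Z^f)||\nabla_fb_e|.$$
By F3 and F2, $\mathcal E(U_e)\le C\|a_e\|_2^2\|b_e\|_2^2$, and (A.3) applies again.

*The variance of $T_1$.* By F1,
$$\operatorname{Var}T_1\le\sum_fc_f\mathbf E\Big\{\sum_ec_e\nabla_f(a_eb_e)\Big\}^2.$$
The terms with $e$ overlapping $f$ contribute at most $C\sigma^2$, by Cauchy–Schwarz and (A.3). For disjoint $e$ and $f$,
$$
\nabla_f(a_eb_e)=a_e\nabla_fb_e+b_e(Z^f)\nabla_fa_e,\qquad\nabla_fb_e=2\delta_e^t\delta_f.
$$

The function $\delta_e^t\delta_f$ is an eigenfunction of $\Lambda$, because the lower-degree terms in F2 must be odd under both swaps and hence vanish. Its eigenvalue is $2(n_b-1)/n_b$ if $e$ and $f$ lie in the same block $b$, and 2 otherwise. Thus $\nabla_fa_e$ equals $\delta_e^t\delta_f\,n_b/(n_b-1)$ or $\delta_e^t\delta_f$, respectively.

For every value of $Z$,
$$\sum_ec_e\delta_e\delta_e^t\preceq C\sum_ec_e(v_i-v_j)(v_i-v_j)^t\preceq CI.$$
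So the kernel $\delta_e^t\delta_f$ has operator norm at most $C$ on the space $\ell^2$ with weights $c_e$. The same is true of its restriction to each block. Deleting the overlapping entries changes the norm by at most $C$, by Schur's test. Therefore the kernels $\nabla_fb_e$ and $\nabla_fa_e$, restricted to disjoint pairs, have norms at most $C$.

The terms $a_e\nabla_fb_e$ thus contribute at most $C\sum c_e\mathbf Ea_e^2$. For the terms $b_e(Z^f)\nabla_fa_e$, substitute $Z^f$ for $Z$ in the $f$th expectation. This turns $b_e(Z^f)$ into $b_e$ and changes the sign of $\nabla_fa_e$. They therefore contribute at most $C\sum c_e\mathbf Eb_e^2$. Both sums are at most $C\sigma^2$. ∎

### A.3 Proof of Lemma A.2

*Step 1: choosing pairs.* For an ordered pair $e=(i,j)$ in block $b$, let $w_e=(v_i-v_j)/(2s_b)$. Any family of disjoint pairs has $\sum w_ew_e^t\preceq CI$.

Let $r_b=\max(1,\lfloor p_*n_b/4\rfloor)$. Order each block at random and pair off its first $2r_b$ units. Assign each pair to a family $\mathcal A$ or $\mathcal B$ by a fair coin. For either family, let $M=\sum w_ew_e^t$. Then
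$$
\mathbf EM=\sum_b\frac{r_b}{4s_b^2(n_b-1)}\sum_{i\in b}v_iv_i^t\succeq c_1I,\qquad\mathbf E|M-\mathbf EM|^2\le C\eta,
$$
with $c_1=p_*/16$. For the second bound, the coins contribute at most $\mathbf E\sum|w_e|^4\le C\eta$. A transposition in block $b$ alters at most two pairs, with mean squared effect at most $C\eta_b/n_b$. So the orderings contribute at most $C\eta$, by F1.

Discard the pairs with $|w_e|^2>L\rho$, where $L$ is to be chosen. The trace removed from $M$ has mean at most $C\eta/(L\rho)=Ck/L$. By Markov's inequality, we can fix an outcome in which both families have $|M-\mathbf EM|^2\le C\rho k$ and removed trace at most $Ck/L$. For part (a), discard also the pairs that meet $I$. This removes trace at most $16L\rho$.

Each remaining matrix has at most $C(\rho k+k/L+L\rho)$ eigenvalues below $c_1/2$. Choose $L$, and then $\rho_0$, to make this at most $k/20$. Let $\Gamma=(w_e^tw_f)_{e\in\mathcal A,f\in\mathcal B}$. Its nonzero singular values are those of $M_{\mathcal A}^{1/2}M_{\mathcal B}^{1/2}$. At least $0.9k$ of them, and hence at least $\max(9,k/2)$, are at least $c_1/2$. Moreover,

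$$
|\Gamma_{ef}|\le C\rho,\qquad\sum_f\Gamma_{ef}^2\le C\rho,\qquad\sum_e\Gamma_{ef}^2\le C\rho,\qquad|\Gamma|^2\le Ck. \tag{A.4}
$$

*Step 2: independent signs.* For part (a), reveal the totals $Z_i+Z_j$ of the pairs one at a time. Call a pair eligible if its total is 1. At each stage, at most $p_*n_b/2$ units of the current block have been used. So the next pair is eligible with conditional probability at least $p_*^2/2$.

For part (b), take an independent copy $Z'$ of $Z$. Call a pair eligible if $Z_i-Z_j=Z_i'-Z_j'\ne0$, and reveal only the two totals and whether the pair is eligible. The conditional probability of eligibility is then at least $\delta_0:=p_*^4/8$.

In either case, select an eligible pair with probability $\delta_0$ divided by its conditional probability of eligibility. The selection indicators $\zeta_e$ are then independent Bernoulli$(\delta_0)$ variables. Let $\mathcal G$ be generated by these indicators and by the assignments of all units outside selected pairs. Given $\mathcal G$, the differences $\varepsilon_e=Z_i-Z_j$ of the selected pairs are independent fair signs.

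Take $\Theta=u|Y|^2$ in part (a). In part (b), take $\Theta=(u'+u)d^2(Z)-u'd^2(Z')$ and $F=1$. Given $\mathcal G$, in both cases
$$
\Theta=u\Big|\sum_e\zeta_e\varepsilon_ew_e\Big|^2+\text{an affine function of }\varepsilon,
$$
and $F$ has degree at most 5 in $\varepsilon$. We must show that $|\mathbf EFe^{\mathrm i\Theta}|\le C\|F\|_2\Psi(u)$.

*Step 3: symmetrization.* Obtain $\varepsilon'$ from $\varepsilon$ by reversing each sign in $\mathcal B$ independently with probability $\frac14$. Condition on $\mathcal G$ and on the signs in $\mathcal A$. Expand $e^{\mathrm i\Theta}$ in Walsh functions of the signs in $\mathcal B$, with coefficients $\hat g(J)$. The conditional mean of $e^{\mathrm i\{\Theta(\varepsilon)-\Theta(\varepsilon')\}}$ is $\sum_J2^{-|J|}|\hat g(J)|^2$, whereas $F$ involves only $|J|\le5$. Two applications of Cauchy–Schwarz give
$$
|\mathbf EFe^{\mathrm i\Theta}|^2\le32\,\|F\|_2^2\;\mathbf Ee^{\mathrm i\{\Theta(\varepsilon)-\Theta(\varepsilon')\}}.
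$$

For $f\in\mathcal B$, let $X_f=\varepsilon_f$ if $f$ is selected and reversed, and $X_f=0$ otherwise. Put $y=4u\Gamma X$. The signs in $\mathcal A$ enter $\Theta(\varepsilon)-\Theta(\varepsilon')$ only through $\sum_{e\in\mathcal A}\zeta_e\varepsilon_ey_e$. Average over these signs, take absolute values, and average over their selection indicators. Since $|\cos y|\le1-\frac12\sin^2y$, the last expectation is at most $\beta(\delta_0/4)$, where
$$
\beta(\delta)=\mathbf E\exp\Big(-\delta\sum_e\sin^2y_e\Big)
$$
is computed with independent $X_f\in\{0,\pm1\}$ satisfying $\mathbf P(X_f=1)=\mathbf P(X_f=-1)=\delta/2$.

The function $\beta$ is nonincreasing on $(0,\frac12]$. This is clear for the $\delta$ in the exponent. For the $\delta$ in the law of $X$, note that the integrand, as a function of $X$, is the characteristic function of a compound Poisson law. Its mean is thus a mixture of products $\prod_f\{1-\delta(1-\cos t_f)\}$, each of which is nonincreasing in $\delta$.

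*Step 4: comparison with Normal vectors.* We may assume that $\omega=\omega(u)$ exceeds a large constant, the lemma being trivial otherwise. Set
$$\delta=\frac{\omega^{19/20}}{\sqrt k\,|u|}.$$
Then $\delta\le\omega^{-1/20}\le\delta_0/4$, $u^2\delta\rho\le\omega^{-1/20}$ and $ku^2\delta^2=\omega^{19/10}$. By (A.4), the variances $V_e$ of the $y_e$ satisfy
$$V_e\le C\omega^{-1/20},\qquad\delta\sum_eV_e\le C\omega^{19/10}.$$

Choose $c_0$ so small that the summands of each $y_e$ are bounded by $\tau=1/220$, as (A.4) permits. Then
$$\mathbf Ee^{ty_e}\le\exp\{V_e(\cosh t\tau-1)/\tau^2\}.$$
At $t=\tau^{-1}\log(1/V_e)\ge2$ the right side is bounded, and $y^21_{|y|>1}\le e^{t(|y|-1)}$. Hence $\mathbf Ey_e^21_{|y_e|>1}\le CV_e^{220}$.

Since $\sin^2y\ge y^2/2$ on $[-1,1]$, and $e^{-x}$ is 1-Lipschitz on $[0,\infty)$,

$$
\beta(\delta)\le\mathbf Ee^{-\delta|y|^2/2}+\delta\sum_e\mathbf Ey_e^21_{|y_e|>1}\le\mathbf Ee^{-\delta|y|^2/2}+C\omega^{-9}. \tag{A.5}
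$$

Let $g$ be an independent standard Normal vector, and put $y'=2u\sqrt\delta\,\Gamma^tg$. Then
$$
\mathbf Ee^{-\delta|y|^2/2}=\mathbf Ee^{\mathrm i\sqrt\delta\,g^ty}=\mathbf E\prod_f(1-2\delta\sin^2y_f')\le\mathbf E\exp\Big(-\delta\sum_f\sin^2y'_f\Big).
$$
The $y'_f$ obey the same variance and exponential-moment bounds as the $y_e$. Repeating (A.5) gives
$$
\beta(\delta)\le\det(I+4u^2\delta^2\Gamma\Gamma^t)^{-1/2}+C\omega^{-9}.
$$
By Step 1 and Bernoulli's inequality, the first term is at most $(1+cku^2\delta^2)^{-9/2}\le C\omega^{-8.55}$. Thus $\beta(\delta_0/4)\le\beta(\delta)\le C\Psi(u)^2$. ∎

### A.4 Proof of Lemma A.3

*Step 1: a cumulant expansion for sampling without replacement.* Fix a unit $i$. For $r\le4$, a *local term of order $r$* is a functional of smooth functions $g$ on $\mathbb R^k$ of the form

$$
\mathbf E\big\{W(\xi_I)\,D^rg(Y)[v_{l_1},\ldots,v_{l_r}]\big\}. \tag{A.6}
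$$

Here $I$ is a list of $2^r$ units, possibly with repeats, each of which either equals $i$ or is uniformly distributed on the block of $i$. The $l_j$ occupy specified positions in the list, $|W|\le C$, and $Y$ is a perturbation of $S$ on $I$. The list, the function $W$ and the functions defining $Y$ may be random. They are independent of $\xi$ and do not depend on $g$. Thus $\mathbf E\xi_ig(S)$ is a local term of order 0.

Condition on these random choices, and write $\tilde g=D^rg[v_{l_1},\ldots,v_{l_r}]$. Let $\pi$ be an independent uniform permutation of the block, and let $J=\pi(I)$. Then $\xi_J$ has the law of $\xi_I$. It is also independent of $\xi$, because the composition of the block is fixed.

Extend the restriction of $\pi$ to $I$ to a permutation $\pi'$ that fixes all units outside $I\cup J$. Given $\pi$, replacing $\xi$ by $\xi\circ\pi'$ preserves its law. So (A.6) equals $\mathbf EW(\xi_J)\tilde g(S+y)$, where
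$$
y=\sum_{l\in I\cup J}(\xi_{\pi'(l)}-\xi_l)v_l+\sum_{l\in I}\theta_l(\xi_J)v_l.
$$
This in turn equals
$$
\mathbf EW(\xi_I)\cdot\mathbf E\tilde g(S)+\int_0^1\mathbf EW(\xi_J)\,D\tilde g(S+ty)[y]\,dt.
$$
On expanding $y$ and treating $t$ as uniformly distributed, the integral becomes a sum of at most $2^{r+1}$ local terms of order $r+1$, with list $(I,J)$.

Iterating, we find for $M\le3$ that

$$
\mathbf E\xi_ig(S)=\sum_{r=1}^M\mathbf ED^rg(S)[K_{ir}]+R_{i,M+1}(g). \tag{A.7}
$$

Here $R_{i,M+1}$ is a sum of at most $C$ local terms of order $M+1$. The tensor $K_{ir}$ is the symmetrization of a sum of at most $C$ tensors $\mathbf E(W'v_{l_1}\otimes\cdots\otimes v_{l_r})$, with $|W'|\le C$.

To identify $K_{ir}$, take $g(x)=e^{tw^tx}$, divide (A.7) by $\mathbf Eg(S)$, and compare powers of $t$. This shows that $r!K_{ir}$ is the joint cumulant of $\xi_i$ and $r$ copies of $S$. In particular, $K_{i1}=v_i$.

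For $i$ in block $b$, put $\bar h_i=(h_i^2+\eta_b/n_b)^{1/2}$. Then $\sum\bar h_i^2=2\eta$, and Hölder's inequality gives

$$
\mathbf E|v_{l_1}|\cdots|v_{l_r}|\le\bar h_i^{r/2},\qquad r\le4. \tag{A.8}
$$

*Step 2: terms of orders four and five.* Let $f(x)=\exp(\mathrm iu|x|^2)$. The ratio $D^rf(x)[w_1,\ldots,w_r]/f(x)$ is a sum of products, one for each partition of $\{1,\ldots,r\}$ into singletons and pairs. A singleton contributes the factor $2\mathrm iuw_j^tx$, and a pair the factor $2\mathrm iuw_j^tw_{j'}$.

For $r\le5$, Lemma A.2(a) and (A.1) show that a product with $q$ factors contributes at most

$$
Cu^q\Psi(u)\,|w_1|\cdots|w_r| \tag{A.9}
$$

to $|\mathbf EW(\xi_I)D^rf(Y)[w_1,\ldots,w_r]|$. Note that $r/2\le q\le r$.

Apply (A.7) with $M=3$ and $g=Df[v_i]$, and sum over $i$. With $K_3$ and $K_4$ the cumulant tensors of $S$,

$$
\mathbf EDf(S)[S]=\mathbf E\operatorname{tr}D^2f(S)+\tfrac12\mathbf ED^3f(S)[K_3]+\tfrac16\mathbf ED^4f(S)[K_4]+\sum_iR_{i4}(Df[v_i]). \tag{A.10}
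$$

Put $\Omega=\eta u^3(1+u)^2\Psi(u)$. The last sum involves fifth derivatives, for which $q\ge3$. It is $O(\Omega)$, by (A.8), (A.9) and $|v_l|\le1$.

By (A.8), $K_4$ is a combination of tensor products of unit vectors with total absolute weight at most $C\eta$. In $\mathbf ED^4f(S)[K_4]$, the products with $q\ge3$ therefore contribute $O(\Omega)$. The three products with $q=2$ contribute
$$3(2\mathrm iu)^2\varphi(u)\sum_{r,s}(K_4)_{rrss}=3(2\mathrm iu)^2\varphi(u)\,\Delta,\qquad\Delta:=\sigma^2-2k.$$

*Step 3: the term of order three.* For a contrast $x$ on one block, the third cumulant of $x^t\xi$ is a symmetric cubic in $x$, and hence a multiple of $\sum x_l^3$. The multiplier may be taken to be zero if $n_b=2$. Otherwise it is bounded, as one sees by taking $x^t\xi=\xi_l$. Thus $K_3=\sum_l\gamma_lv_l^{\otimes3}$, with $|\gamma_l|\le C$. Define
$$
m=\sum_l\gamma_lh_lv_l,\qquad B_i=\sum_l\gamma_lH_{li}\,v_lv_l^t.
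$$
Then $\operatorname{tr}B_i=m^tv_i$, and

$$
\sum_i(\operatorname{tr}B_i)^2=|m|^2\le C\eta,\qquad\sum_i|B_i|^2=\sum_{l,l'}\gamma_l\gamma_{l'}H_{ll'}^3\le C\eta. \tag{A.11}
$$

The last bound uses $|H_{ll'}|\le(h_l+h_{l'})/2$ and $\sum_{l'}H_{ll'}^2=h_l$.

Multiplying (A.7), with $M=1$, by $w^tv_i$ and summing gives

$$
\mathbf E\{w^tS\,g(S)\}=\mathbf EDg(S)[w]+\sum_i(w^tv_i)R_{i2}(g). \tag{A.12}
$$

First take $w=m$ and $g=f$. Since $Df(x)[m]=2\mathrm iu\,m^tx\,f(x)$,
$$
(1-2\mathrm iu)\,\mathbf EDf(S)[m]=2\mathrm iu\sum_i(m^tv_i)R_{i2}(f).
$$
By (A.8) and (A.9), $|R_{i2}(f)|\le C\bar h_iu(1+u)\Psi(u)$. Cauchy–Schwarz and (A.11) then give $|\mathbf EDf(S)[m]|\le C\eta u^2\Psi(u)$.

Next, note that
$$D^3f(x)[v_l^{\otimes3}]=2\mathrm iu\{v_l^tx\,D^2f(x)[v_l^{\otimes2}]+2h_lDf(x)[v_l]\}.$$
Apply (A.12) with $w=v_l$ and $g=D^2f[v_l^{\otimes2}]$, multiply by $\gamma_l$, and sum over $l$. Because $R_{i2}$ is linear,
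$$
(1-2\mathrm iu)\,\mathbf ED^3f(S)[K_3]=4\mathrm iu\,\mathbf EDf(S)[m]+2\mathrm iu\sum_iR_{i2}(D^2f[B_i]).
$$

In $D^4f(Y)[B_i\otimes w\otimes w']/f(Y)$, each term is $(2\mathrm iu)^q$, with $2\le q\le4$, times one of the following, up to interchange of $w$ and $w'$:

- $w^tB_iw'$ or $(w^tB_iY)(w'^tY)$;
- $\operatorname{tr}B_i$ or $Y^tB_iY$, multiplied by $w^tw'$ or by $(w^tY)(w'^tY)$.

By (A.1), each has $L^2$ norm at most $C(|\operatorname{tr}B_i|+|B_i|)|w||w'|$. Lemma A.2(a) and (A.8) give
$$
|R_{i2}(D^2f[B_i])|\le C\bar h_i(|\operatorname{tr}B_i|+|B_i|)\,u^2(1+u)^2\Psi(u).
$$
By Cauchy–Schwarz and (A.11), $\mathbf ED^3f(S)[K_3]=O(\Omega)$.

*Step 4: conclusion.* We have $Df(x)[x]=2\mathrm iu|x|^2f(x)$ and $\operatorname{tr}D^2f(x)=\{2\mathrm iuk+(2\mathrm iu)^2|x|^2\}f(x)$. Also $\varphi'(u)=\mathrm i\,\mathbf E|S|^2f(S)$. Dividing (A.10) by $2u$ therefore yields
$$
(1-2\mathrm iu)\varphi'(u)=\mathrm i(k+\mathrm iu\Delta)\varphi(u)+O(\Omega/u).
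$$
Since $a=1+\Delta/(2k)$,
$$
\frac{k+\mathrm iu\Delta}{1-2\mathrm iu}-\frac k{1-2\mathrm iau}=\frac{2au^2\Delta}{(1-2\mathrm iu)(1-2\mathrm iau)}.
$$
The lemma follows, because $|\Delta|\le C\eta$ and $|\varphi(u)|\le C\Psi(u)$. ∎
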